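# A Short Proof of Parameterized Approximability for Modular Linear Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Min-2-Lin($\mathbb Z_m$), the task is to make a system of two-variable linear equations modulo $m$ consistent by deleting at most $k$ equations. Dabrowski, Jonsson, Ordyniak, Osipov and Wahlström [ESA-2025] proved that this problem is FPT-approximable within a factor of $2\omega(m)$, where $\omega(m)$ is the number of distinct primes dividing $m$. Their proof uses shadow removal, and their later improvement to $\omega(m)$ uses balanced subgraph covering and flow augmentation. We give a short proof of the $2\omega(m)$ theorem whose only external ingredients are the Chinese Remainder Theorem and textbook facts about minimum cuts. The algorithm is deterministic and runs in $O^*(2^{O(k\log k)})$ time for every fixed $m$. The main idea is that a failed run of iterative compression leaves behind $O(k)$ variables on which one can branch.

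## 1 Introduction

Deciding whether a system of linear equations over $\mathbb Z_m$ is consistent takes polynomial time. Repairing an inconsistent system by deleting few equations is NP-hard, already for $m=2$ and two variables per equation, where it includes Edge Bipartization. We study the two-variable problem, Min-2-Lin($\mathbb Z_m$), parameterized by the number $k$ of deleted equations. It is in FPT for prime $m$ and W[1]-hard when $m$ has two distinct prime divisors [3], which makes parameterized approximation a natural goal. Dabrowski et al. first obtained a constant factor for a class of rings that includes every $\mathbb Z_m$ [4], and then the factor $2\omega(m)$ [5, Theorem 1]. We give a new proof of the latter result in the following form, where $O^*$ suppresses factors polynomial in the input size.

**Theorem 1.** *For every positive integer $m$, Min-2-Lin($\mathbb Z_m$) has a deterministic factor-$2\omega(m)$ FPT-approximation algorithm running in $O^*(2^{O(k\log k)})$ time.*

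We know of two earlier routes to this approximation factor.

- The proof in [5] uses shadow removal [1, 11], followed by a multi-stage branching procedure and derandomization. Its base case is the exact algorithm for fields [3].
- The subsequent paper [6] solves the prime power case exactly and obtains the better factor $\omega(m)$. It develops a covering theorem for biased graphs, encodes a relaxation as a Boolean formula, and solves that formula with the flow-augmentation-based algorithm of Kim et al. [8].

Our proof uses none of these tools and does not invoke any lemma from these papers. It does not recover the improved factor of [6].

### 1.1 FPT-approximation algorithm

It is enough to achieve the factor 2 over $\mathbb Z_{p^n}$. We begin as in [5]. Iterative compression [12] lets us assume that all equations are homogeneous, apart from a few whose variables have been fixed. We group the nonzero ring elements into classes and build a graph with a vertex for each variable and class. A solution occupies a set $A$ of vertices, and few edges leave $A$. Once every variable is confined to a class, the domains have shrunk and we can recurse.

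Over a field, the classes are singletons and the Digraph Pair Cut algorithm of Kratsch and Wahlström [9] applies. Maintain a set $T$ of vertices known to be outside $A$, and let $U$ be the closest minimum cut separating the fixed vertices from $T$. The usual pushing argument [10] lets us assume $A\subseteq U$. If $U$ contains two vertices of one variable, then one of them is outside $A$, and we guess which one to add to $T$. Each guess increases the minimum cut, so the search is bounded.

Over other rings, $U$ may select one class per variable and still be wrong, as observed in [5]. For instance, over $\mathbb Z_4$ with $s$ fixed to $1$, each of the equations
$$2s=2x,\qquad x=-y,\qquad y=-z,\qquad z=-x$$
is compatible with all variables lying in the class $\{1,3\}$, but the system is inconsistent. The odd cycle could be arbitrarily long, so we cannot afford to guess which of its vertices lies outside $A$. This is where [5] turns to shadow removal.

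We instead let the recursive call tell us where to branch. That call also uses iterative compression, so when it fails it holds an assignment $\chi$ violating only $O(k)$ equations of the subsystem on which it got stuck. Let $Q\subseteq U$ be the vertices of the variables in these equations. If $Q$ were contained in $A$, we could take the solution on $A$ and fill in the remaining variables from $\chi$. The result would be cheap enough that the call could not have failed. Hence some vertex of $Q$ lies outside $A$, and the branching continues just as over a field.

To keep the factor 2 from compounding through the recursion, we compare the output with a *weight* that counts certain violated equations twice, in the spirit of half-integral relaxations [7]. Neither pushing nor filling in increases this weight, so all levels use the same budget $2k$.

The classes, the graph, conformal cuts, homogenization and the reduction to prime powers are adapted from [3, 4, 5]. The new steps are the branching rule (Lemma 7) and the weighted induction hypothesis that supports it (Proposition 3).

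## 2 Preliminaries

**Linear equations.** We write every equation as $ax=by+c$, where $x$ and $y$ are distinct variables and $a,b,c$ are ring elements. Coefficients may be zero, so unary equations are covered by adding a dummy variable. The *terms* of the equation are $ax$ and $by$, and the equation is *homogeneous* if $c=0$. A system $S$ is a multiset of equations over a variable set $V$, and its subsystems keep the same variable set. We write $\operatorname{cost}_S(\alpha)$ for the number of equations of $S$ violated by an assignment $\alpha$.

> **Min-2-Lin($\mathbb Z_m$)**
>
> *Instance:* A system $S$ over $\mathbb Z_m$, in which some equations are marked as crisp (undeletable), and an integer $k\ge0$.
>
> *Parameter:* $k$.
>
> *Question:* Does some assignment satisfy all crisp equations and violate at most $k$ others?

**Parameterized approximation.** Our factor-$\gamma$ algorithms either correctly report a no-instance, or return an assignment that satisfies all crisp equations and violates at most $\gamma k$ others. The modulus is a constant throughout.

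**Graph theory.** Let $G$ be an undirected multigraph, and let $\delta(U)$ be the set of edges with exactly one end in $U\subseteq V(G)$. For disjoint sets $P,T\subseteq V(G)$, a *$(P,T)$-cut* is a set $U$ with $P\subseteq U\subseteq V(G)\setminus T$. It is *minimum* if it minimizes $|\delta(U)|$. We use two standard facts (see [2, Chapter 8]).

- The cut function is submodular: $|\delta(A\cap U)|+|\delta(A\cup U)|\le|\delta(A)|+|\delta(U)|$.
- One minimum $(P,T)$-cut is contained in all the others. It is called the *closest* minimum cut and can be found in polynomial time by a maximum flow computation.

In particular, if $U$ is the closest minimum cut and $v\in U\setminus P$, then adding $v$ to $T$ strictly increases the minimum cut size.

## 3 FPT-Approximation Algorithm

Section 3.1 states the inductive claim and derives Theorem 1 from it. Section 3.2 reduces the induction step to simple instances, and Section 3.3 solves these.

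### 3.1 Algorithm Summary

Fix $R=\mathbb Z_{p^n}$ with $p$ prime. A *list instance* $(S,D)$ consists of a system $S$ over $R$ without crisp equations and, for each variable $x$, a *list* $D(x)$ that is a coset of an ideal of $R$. Its *assignments* are the maps $\alpha:V\to R$ with $\alpha(x)\in D(x)$ for all $x$. It has *depth $d$* if every list has at most $p^d$ elements. List sizes are powers of $p$, and every list instance has depth $n$.

For maps $\alpha,\chi:V\to R$, say that they *differ on* a term $ax$ if $a\alpha(x)\ne a\chi(x)$. The *weight* $\operatorname{wt}_S(\alpha,\chi)$ is the number of equations of $S$ violated by $\alpha$, where such an equation is counted twice if $\alpha$ and $\chi$ differ on both of its terms. Thus
$$\operatorname{cost}_S(\alpha)\le \operatorname{wt}_S(\alpha,\chi)\le 2\operatorname{cost}_S(\alpha).\tag{1}$$

**Definition 2.** An *obstruction* for $(S,D,K)$ is a pair $(S',\chi)$, where $S'\subseteq S$ and $\chi$ is an assignment of $(S,D)$, such that

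- $\operatorname{cost}_{S'}(\chi)\le K+1$, and
- $\operatorname{wt}_{S'}(\alpha,\chi)>K$ for every assignment $\alpha$ of $(S,D)$.

**Proposition 3.** *There is an algorithm* Solve *that, given a list instance $(S,D)$ and an integer $K\ge0$, returns either an assignment of cost at most $K$ or an obstruction for $(S,D,K)$. It runs in $O^*(2^{O(K\log K)})$ time.*

*Proof of Theorem 1.* The case $m=1$ is trivial. Otherwise, write $m=p_1^{n_1}\cdots p_\ell^{n_\ell}$ with $\ell=\omega(m)$. Replace each crisp equation by $2k+1$ ordinary copies. For each $i$, run Solve on the system reduced modulo $p_i^{n_i}$, with $K=2k$ and every list equal to the whole ring.

Suppose some run returns an obstruction. By (1), every assignment violates more than $k$ equations modulo that prime power. The same then holds modulo $m$, so we reject.

Otherwise we have $\ell$ assignments. Each violates at most $2k$ equations modulo its prime power, and hence satisfies all originally crisp equations. The Chinese Remainder Theorem combines them into one assignment over $\mathbb Z_m$, which violates an equation only if one of the $\ell$ assignments does. It therefore satisfies the crisp equations and violates at most $2k\ell$ others. ∎

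### 3.2 Iterative Compression and Homogenization

Call a list instance *simple* if every list is an ideal or a singleton, and both variables of every inhomogeneous equation have singleton lists. Let $\mathbf 0$ be the all-zero map, which need not respect the lists. We prove the following lemma in Section 3.3.

**Lemma 4.** *Let $d\ge1$, and assume Proposition 3 for instances of depth $d-1$. There is an algorithm that, given a simple instance $(S,D)$ of depth $d$ and an integer $K\ge 0$, runs in $O^*(2^{O(K\log K)})$ time and either returns an assignment of cost at most $K$ or fails. It does not fail if some assignment $\alpha$ has $\operatorname{wt}_S(\alpha,\mathbf 0)\le K$.*

*Proof of Proposition 3.* We use induction on the depth $d\le n$. If $d=0$, there is only one assignment $\chi$. Return it if its cost is at most $K$. Otherwise, any $K+1$ equations that it violates form an obstruction together with $\chi$.

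Let $d\ge1$, and let $S_i$ consist of the first $i$ equations of $S$. Start with an arbitrary assignment. In round $i=1,\dots,|S|$ we hold an assignment $\chi$ with $\operatorname{cost}_{S_{i-1}}(\chi)\le K$, so $\operatorname{cost}_{S_i}(\chi)\le K+1$.

For the duration of the round, change variables from $x$ to $x-\chi(x)$. This translates the lists and changes the constants in the equations, while preserving costs and weights. Now $\chi=\mathbf 0$. Hence every list is an ideal, and the inhomogeneous equations of $S_i$ are exactly those violated by $\chi$. They contain at most $2K+2$ variables.

Try all ways of shrinking the lists of these variables to singletons. This gives at most $|R|^{2K+2}$ simple instances with system $S_i$, and we apply Lemma 4 to each. If some run returns an assignment, use it as the next $\chi$. If all runs fail, return $(S_i,\chi)$. This is an obstruction, because every assignment $\alpha$ belongs to one of the simple instances and so has $\operatorname{wt}_{S_i}(\alpha,\chi)>K$. If all rounds succeed, return the last assignment.

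We make at most $|S|\cdot|R|^{2K+2}$ calls to Lemma 4. Since $R$ is fixed and the induction has at most $n$ steps, the time bound follows. ∎

### 3.3 Solving Simple Instances

It remains to prove Lemma 4. Fix $K$ and a simple instance $(S,D)$ of depth $d\ge 1$.

#### 3.3.1 The Class Assignment Graph

The set $1+pR$ is a multiplicative group of units. Its orbits
$$[u]=u(1+pR)=u+puR$$
partition $R$ into *classes*. We have $[0]=\{0\}$ and $a[u]=[au]$. The next lemma is the matching property of [5].

**Lemma 5.** *If $[au]=[av]\ne\{0\}$, then $[u]=[v]$.*

*Proof.* Write $au=avg$ with $g\in1+pR$. The ideal $J=\{z\in R:az=0\}$ contains $u-vg$ but not $u$. The ideals of $R$ are the sets $p^iR$, so $u\notin J$ implies $J\subseteq puR$. Hence $vg\in u+puR=[u]$. ∎

Define a multigraph $G$ as follows. It has a vertex $t$, and a vertex $x_C$ for every variable $x$ and every nonzero class $C$ that meets $D(x)$. If $D(x)$ is a nonzero singleton, call the unique vertex of $x$ a *source*. Let $P$ be the set of sources. Every variable without a source has an ideal as its list, and so may take the value $0$.

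Consider a homogeneous equation $e=(ax=by)$ and a nonzero class $E$. By Lemma 5, there is at most one vertex $x_C$ with $aC=E$ and at most one vertex $y_{C'}$ with $bC'=E$. Add an edge labelled $(e,E)$ between these two vertices, using $t$ in place of any that is missing. Loops at $t$ play no role.

#### 3.3.2 Cuts in the Class Assignment Graph

The *support* of an assignment $\alpha$ is
$$A(\alpha)=\{x_{[\alpha(x)]}:\alpha(x)\ne0\}.$$
It contains $P$ and avoids $t$. Call $\alpha$ *light* if $\operatorname{wt}_S(\alpha,\mathbf 0)\le K$.

**Lemma 6.** *Let $\alpha$ be a light assignment whose support $A$ is inclusion-minimal among light assignments. Let $T\subseteq V(G)\setminus A$, and let $U$ be a minimum $(P,T)$-cut. Then $|\delta(U)|\le K$ and $A\subseteq U$.*

*Proof.* We first express the weight of an arbitrary assignment $\beta$ in terms of $G$. Let $e=(ax=by)$ be homogeneous, and put $u=a\beta(x)$ and $v=b\beta(y)$. The $x$-end of the edge $(e,E)$ lies in $A(\beta)$ exactly when $[u]=E$, and its $y$-end does exactly when $[v]=E$. There are two cases.

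- If $[u]\ne[v]$, the number of edges of $e$ in $\delta(A(\beta))$ is the number of nonzero elements among $u,v$. This equals the contribution of $e$ to $\operatorname{wt}_S(\beta,\mathbf 0)$.
- If $[u]=[v]$, no edge of $e$ is in $\delta(A(\beta))$. Here $e$ contributes $0$ if $u=v$. Otherwise $u$ and $v$ are both nonzero, so $e$ contributes $2$, and we call it a *hidden violation* of $\beta$.

The inhomogeneous equations contribute a constant $c_0\ge 0$, because their variables have singleton lists. Writing $h(\beta)$ for the number of hidden violations, we get
$$\operatorname{wt}_S(\beta,\mathbf 0)=|\delta(A(\beta))|+2h(\beta)+c_0.\tag{2}$$

Since $A$ is a $(P,T)$-cut, (2) gives $|\delta(U)|\le|\delta(A)|\le K$. Since $A\cup U$ is also a $(P,T)$-cut, we have $|\delta(A\cup U)|\ge|\delta(U)|$, and submodularity gives $|\delta(A\cap U)|\le|\delta(A)|$.

Obtain $\beta$ from $\alpha$ by setting to $0$ every variable with a vertex in $A\setminus U$. These vertices are not sources, so $\beta$ is an assignment, and its support is $A\cap U$. Both variables of a hidden violation of $\beta$ are nonzero and therefore unchanged, so $h(\beta)\le h(\alpha)$. By (2), $\beta$ is light. Minimality of $A$ now gives $A\cap U=A$. ∎

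Call a $(P,\{t\})$-cut $U$ *conformal* if it contains at most one vertex of each variable. Such a cut defines new lists
$$D_U(x)=\begin{cases}D(x)\cap C&\text{if }x_C\in U,\\ \{0\}&\text{if $x$ has no vertex in }U.\end{cases}$$
Since $P\subseteq U$, we have $D_U(x)\subseteq D(x)$. A nonzero class is a coset of an ideal, and it is a proper subset of any ideal that it meets. So $D_U(x)$ is either a singleton or a coset strictly smaller than $D(x)$. Thus $(S,D_U)$ is a list instance of depth $d-1$.

#### 3.3.3 Branching on Obstructions

The following lemma takes the place of shadow removal.

**Lemma 7.** *Let $U$ be conformal, and let $(S',\chi)$ be an obstruction for $(S,D_U,K)$. Define*
$$Q=\{x_C\in U: x\text{ is a variable of an equation of $S'$ violated by }\chi\}.$$
*Then $|Q|\le2K+2$, and no light assignment $\alpha$ of $(S,D)$ has $Q\subseteq A(\alpha)\subseteq U$.*

*Proof.* The size bound holds because $\chi$ violates at most $K+1$ equations of $S'$ and $U$ is conformal. Suppose that $\alpha$ is light and $Q\subseteq A(\alpha)\subseteq U$. Fill in the zeros of $\alpha$ from $\chi$:
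$$\beta(x)=\begin{cases}\alpha(x)&\text{if }\alpha(x)\ne0,\\ \chi(x)&\text{if }\alpha(x)=0.\end{cases}$$
Since $A(\alpha)\subseteq U$, this is an assignment of $(S,D_U)$. The same rule holds for every term $ax$:
$$a\beta(x)=\begin{cases}a\alpha(x)&\text{if }a\alpha(x)\ne0,\\ a\chi(x)&\text{if }a\alpha(x)=0.\end{cases}\tag{3}$$
The only case that needs checking is $\alpha(x)\ne0=a\alpha(x)$. There, $\chi(x)\in D_U(x)\subseteq[\alpha(x)]$ is a multiple of $\alpha(x)$, so $a\chi(x)=0=a\beta(x)$.

We claim that $\beta$ satisfies every equation $e\in S'$ that $\alpha$ satisfies.

- If $e$ is inhomogeneous, its variables have singleton lists, so $\beta=\alpha$ on them.
- If $\chi$ violates $e$, then again $\beta=\alpha$ on its variables. Indeed, a variable $x$ of $e$ with $\alpha(x)=0$ has no vertex in $A(\alpha)$, hence none in $Q$, hence none in $U$. So $D_U(x)=\{0\}$ and $\beta(x)=0$.
- Otherwise $e$ has the form $ax=by$, and both $\alpha$ and $\chi$ satisfy it. Since $a\alpha(x)=b\alpha(y)$, both terms fall under the same case of (3), so $\beta$ satisfies $e$.

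Moreover, by (3), $\beta$ and $\chi$ differ on a term only if $\alpha$ and $\mathbf 0$ do. Together with the claim, this gives
$$\operatorname{wt}_{S'}(\beta,\chi)\le \operatorname{wt}_{S}(\alpha,\mathbf 0)\le K,$$
contradicting that $(S',\chi)$ is an obstruction. ∎

*Proof of Lemma 4.* Run the following procedure with $T=\{t\}$, and fail if it ends without output.

> **Algorithm 1.** Branch($T$)
>
> 1. Compute the closest minimum $(P,T)$-cut $U$. If $|\delta(U)|>K$, return.
> 2. If $U$ contains two vertices of the same variable, let $Q$ consist of these two.
> 3. Otherwise, run Solve$(S,D_U,K)$. If it gives an assignment, output it and stop the whole search. If it gives an obstruction, define $Q$ as in Lemma 7.
> 4. For each $v\in Q\setminus P$, call Branch($T\cup\{v\}$).

Any output has cost at most $K$, and it respects $D$ because $D_U(x)\subseteq D(x)$ for all $x$.

Each call in step 4 adds a vertex of $U\setminus P$ to $T$, which increases the minimum cut size. The search tree therefore has height at most $K+1$, and each node has at most $2K+2$ children. Each node takes polynomial time plus at most one call to Solve on an instance of depth $d-1$. This gives the time bound.

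Finally, suppose that a light assignment exists but the algorithm fails. Choose a light assignment with inclusion-minimal support $A$. The root of the search tree satisfies $T\cap A=\emptyset$. Consider a deepest node with this property. By Lemma 6, this node passes step 1 and has $A\subseteq U$. It produces no output, so it defines a set $Q$.

This set contains a vertex $v\notin A$. In step 2 this holds because $A$ has at most one vertex per variable, and in step 3 it holds by Lemma 7. Since $P\subseteq A$, we have $v\notin P$. Thus the node has a child $T\cup\{v\}$ that is also disjoint from $A$, a contradiction. ∎

## 4 Concluding remarks

The factor $2\omega(m)$ follows from iterative compression and branching on closest minimum cuts, once a failed compression step is made to return the assignment on which it failed. The degree of the polynomial in our running time grows with the largest exponent in the factorization of $m$, because each level of the recursion runs its own iterative compression.

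The factor 2 arises because Lemma 6 pushes a cut by counting edges, while one equation may account for two of them. It would be interesting to know whether branching on obstructions can also simplify the exact algorithm for $\mathbb Z_{p^n}$ in [6].
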